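\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{2^{\N}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\begin{abstract}
  We give a short proof of Miller's theorem that, for each $n \ge 2$, some
  homeomorphism of Cantor space has no $(n+1)$-scrambled Cantor set, although
  it has a distributionally finitely scrambled uncountable set inside a
  distributionally $n$-scrambled Cantor set.
\end{abstract}

\keywords{distributional chaos, Li--Yorke chaos, scrambled set}

\subjclass[2020]{Primary 37B05; Secondary 03E15}

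\title{Scrambled Sets over a Countable Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Throughout, $F$ denotes a finite set with at least two elements. For a
function $f$ defined on $F$ and taking values in a metric space, let
$\gap(f,F)$ be the least distance between $f(x)$ and $f(y)$ for distinct
$x, y \in F$. Now let $T$ be a self-map of a metric space containing $F$. The
set $F$ is \emph{proximal} if $\{t \in \N \mid \diam T^t(F) < \epsilon\}$ is
infinite for every $\epsilon > 0$, \emph{separated} if
$\{t \in \N \mid \gap(T^t,F) \ge \epsilon\}$ is infinite for some
$\epsilon > 0$, and \emph{scrambled} if it is both. The \emph{distributional}
versions of these notions ask that the sets of times have upper density one,
where the upper density of $E \subseteq \N$ is
$\limsup_{N \to \infty} |E \cap [0,N)|/N$. A set is \emph{(distributionally)
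$n$-scrambled} if all of its $n$-element subsets are (distributionally)
scrambled, and \emph{(distributionally) finitely scrambled} if this holds for
every $n \ge 2$.

Geschke, Greb\'ik, and Miller \cite{GGM} proved that a Polish dynamical system
with an uncountable $2$-scrambled set has a $2$-scrambled Cantor set. Miller
\cite{Miller} then showed that this fails in every higher arity. Our purpose is
to give a simpler proof of his result:

\begin{introtheorem}[$\ZFC$] \label{theorem:main}
  For every $n \ge 2$, there are a homeomorphism $T$ of $\C$ and sets
  $Y \subseteq K \subseteq \C$ such that $K$ is a distributionally
  $n$-scrambled Cantor set, $Y$ is uncountable and distributionally finitely
  scrambled, and no Cantor set is $(n+1)$-scrambled.
\end{introtheorem}

We regard a \emph{graph} $G$ as a symmetric irreflexive relation. A set is a
\emph{clique} if $G$ contains every pair of distinct points from it, and
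\emph{independent} if $G$ contains no such pair. As in \cite{Miller}, the
dynamical part of the argument is a coding theorem for graphs, which we also
reprove in full:

\begin{introtheorem}[$\ZF + \DC$] \label{theorem:coding}
  For every $n \ge 2$ and every $F_\sigma$ graph $G$ on $\C$, there are a
  homeomorphism $T$ of $\C$ and a continuous injection $\pi \colon \C \to \C$
  with the following properties:
  \begin{enumerate}
    \item If $|F| = n$ or $F$ is a clique, then $\pi(F)$ is distributionally
      scrambled.
    \item If $|F| = n+1$ and $F$ is independent, then $\pi(F)$ is not
      separated.
    \item Only countably many points lie outside
      $\bigcup_{t \in \Z} T^t(\pi(\C))$.
  \end{enumerate}
\end{introtheorem}

The plan of the proof is Miller's: write $G$ as a union of closed sets $G_m$,
record finite approximations to them on long blocks of coordinates, and arrange
that separation at a given scale bounds $m$. He works with binary sequences and
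stores $m$ in the spacing of the ones. This calls for three kinds of blocks,
with varying widths, periods, and numbers of repetitions, and for a case
analysis of the limit points. We instead take a convergent sequence as the
alphabet, so that its metric bounds $m$ for us. One rule then governs all of
the coding, our sequences are constant between consecutive factorials, and the
new limit points change value at most once. The only outside results needed are
the Baire category theorem and Brouwer's characterization of $\C$. We do not
recover the additional fact, proved in \cite[Theorem 1.1]{Miller}, that the
system can be taken to be a binary subshift.

Section \ref{section:labelings} contains the proof of Theorem
\ref{theorem:coding}. Theorem \ref{theorem:main} is deduced in
\S\ref{section:cliques} by applying it to a graph of Kubi\'s and Vejnar
\cite{KV}.

\section{Graph labelings} \label{section:labelings}

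Fix $n \ge 2$ and an $F_\sigma$ graph $G$ on $\C$. Our alphabet is the
countable compact space $A = \{1, 2, 3, \ldots\} \cup \{\infty\}$, with the
metric $d(a,b) = |1/a - 1/b|$, where $1/\infty = 0$. We first solve a version
of the problem that involves no dynamics.

\begin{proposition} \label{proposition:labels}
  There are continuous functions $f_i \colon \C \to A$, for $i \in \N$, such
  that:
  \begin{enumerate}
    \item[(a)] If $|F| = n$ or $F$ is a clique, then
      $\limsup_{i \to \infty} \gap(f_i,F) > 0$.
    \item[(b)] If $|F| = n+1$ and $F$ is independent, then
      $\gap(f_i,F) \to 0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write $G$ as the union of closed sets
  $G_1 \subseteq G_2 \subseteq \cdots$. Call strings $u, v \in 2^\ell$
  \emph{$m$-adjacent} if $u = x \res \ell$ and $v = y \res \ell$ for some
  $(x,y) \in G_m$. A \emph{labeling of level $\ell$} is a function
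  $f \colon 2^\ell \to \{1, \ldots, \ell, \infty\}$ obeying the rule
  \begin{equation} \label{rule} \tag{$*$}
    \text{if $f(u) < f(v) = m$ and $n \le m < \infty$, then $u$ and $v$ are
    $m$-adjacent.}
  \end{equation}
  Each level has finitely many labelings, including the constant $\infty$. So
  we can list all labelings without repetition as $f_0, f_1, \ldots$, and
  their levels $\ell_i$ tend to infinity. We view $f_i$ as the continuous
  function $x \mapsto f_i(x \res \ell_i)$ on $\C$.

  For (a), choose an injection $p \colon F \to A$ as follows. If $|F| = n$,
  give it the values $1, \ldots, n-1, \infty$. Otherwise, fix $k$ such that
  $G_k$ contains all pairs of distinct points of $F$, and give $p$ finite
  values that are at least $k$. For all sufficiently large $\ell$, we can
  define a function $2^\ell \to \{1, \ldots, \ell, \infty\}$ by sending
  $x \res \ell$ to $p(x)$ for $x \in F$, and every other string to $\infty$.
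  It obeys \eqref{rule}: vacuously in the first case, and in the second
  because strings with distinct finite labels are $m$-adjacent for all
  $m \ge k$. Hence infinitely many $f_i$ agree with the injection $p$ on $F$.

  For (b), fix an integer $M \ge 1$. The closed set $G_M$ misses the finite
  set $F \times F$, so for all large $i$, no two strings $x \res \ell_i$ and
  $y \res \ell_i$ with $x, y \in F$ are $M$-adjacent. We claim that
  $\gap(f_i,F) < 1/M$ for these $i$. If not, then $f_i$ is injective on $F$
  and takes at most one value greater than $M$ there, since any two such
  values are less than $1/M$ apart. So it takes at least $n$ values in
  $\{1, \ldots, M\}$ on $F$. The largest of these, say $m = f_i(y)$, satisfies
  $n \le m \le M$. As $n \ge 2$, some $x \in F$ has $f_i(x) < m$. By
  \eqref{rule}, the strings $x \res \ell_i$ and $y \res \ell_i$ are
  $m$-adjacent, hence $M$-adjacent, a contradiction.
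\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:coding}]
  Let $S$ be the shift on $A^\Z$, so that $S(w)(t) = w(t+1)$, and use the
  compatible metric
  \[
    \rho(w,w') = \max_{t \in \Z} 2^{-|t|} d(w(t),w'(t)).
  \]
  For $k \ge 1$, the $k$th \emph{block} is the interval of integers
  $B_k = [k!, (k+1)!)$. We call it odd or even according to the parity of $k$.
  With $f_i$ as in Proposition \ref{proposition:labels}, define a continuous
  map $\pi \colon \C \to A^\Z$ by
  \[
    \pi(x)(t) =
    \begin{cases}
      f_i(x) & \text{if $t \in B_{2i+1}$,} \\
      \infty & \text{if $t$ is in no odd block.}
    \end{cases}
  \]
  Any two points lie in a set of size $n$, so part (a) of the proposition
  shows that $\pi$ is injective.

  \begin{lemma} \label{lemma:dynamics}
    Every set $\pi(F)$ is distributionally proximal for $S$. It is
    distributionally separated if $\limsup_{i \to \infty} \gap(f_i,F) > 0$,
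    and not separated otherwise.
  \end{lemma}

  \begin{proof}
    Given $\epsilon > 0$, fix $r \in \N$ with $2^{-r} < \epsilon$, and set
    $W_t = [t-r,t+r]$. As $d \le 1$ and the $\pi(x)$ all agree off the odd
    blocks,
    \begin{equation} \label{window} \tag{$\dagger$}
      \parbox{0.8\textwidth}{if
      $\rho(S^t(\pi(x)),S^t(\pi(y))) \ge \epsilon$, then $W_t$ meets a block
      $B_{2i+1}$ for which $d(f_i(x),f_i(y)) \ge \epsilon$.}
    \end{equation}
    The set $B_k' = \{t \mid W_t \subseteq B_k\}$ contains all but at most
    $k! + 2r$ of the first $(k+1)!$ natural numbers. So any union of
    infinitely many of the sets $B_k'$ has upper density one.

    If $k$ is even and $t \in B_k'$, then $\diam S^t(\pi(F)) < \epsilon$ by
    \eqref{window}. This gives distributional proximality.

    If $\gap(f_i,F) \ge \epsilon$ and $t \in B_{2i+1}$, then coordinate $0$
    witnesses that $\gap(S^t,\pi(F)) \ge \epsilon$. This gives distributional
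    separation when, for some $\epsilon$, there are infinitely many such $i$.

    Suppose finally that $\gap(f_i,F) \to 0$. The lengths of the even blocks
    tend to infinity, so for all large $t$, the window $W_t$ meets at most one
    odd block. If $\gap(S^t,\pi(F)) \ge \epsilon$ for such a $t$, then
    \eqref{window} yields the same $i$ for all distinct $x, y \in F$. Thus
    $W_t$ meets one of the finitely many blocks $B_{2i+1}$ with
    $\gap(f_i,F) \ge \epsilon$, which leaves only finitely many possibilities
    for $t$. As $\epsilon$ was arbitrary, $\pi(F)$ is not separated.
  \end{proof}

  Let $X$ be the closure of $X_0 = \bigcup_{t \in \Z} S^t(\pi(\C))$.

  \begin{lemma} \label{lemma:countable}
    The set $X \setminus X_0$ is countable.
  \end{lemma}

  \begin{proof}
    Say that $w \in A^\Z$ \emph{jumps} at $s$ if $w(s) \ne w(s-1)$. As $A$ is
    countable, it is enough to show that each $w \in X \setminus X_0$ jumps at
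    most once. Write $w = \lim_j S^{t_j}(\pi(x_j))$. Each set $S^t(\pi(\C))$
    is compact and omits $w$, so $|t_j| \to \infty$. If $w$ jumps at both $s$
    and $s' > s$, then for all large $j$, the sequence $\pi(x_j)$ jumps at
    $t_j + s$ and $t_j + s'$, so both of these are factorials. But only
    finitely many pairs of factorials differ by $s' - s$.
  \end{proof}

  By Proposition \ref{proposition:labels} and the two lemmas, $\pi$ and the
  homeomorphism $S \res X$ of $X$ satisfy (1)--(3), with $X$ as the phase
  space. The space $X$ is nonempty, compact, metrizable, and zero-dimensional.
  It has no isolated points, since a union of Cantor sets is dense in it. By
  Brouwer's theorem \cite[Theorem 7.4]{Kechris}, every such space is
  homeomorphic to $\C$. A homeomorphism between compact metric spaces is
  uniformly continuous in both directions, so conjugating by it preserves
  (distributional) proximality and separation. We can therefore transfer
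  $\pi$ and $S \res X$ to $\C$.
\end{proof}

\section{Uncountable cliques} \label{section:cliques}

Shelah \cite{Shelah} showed that an $F_\sigma$ subset of the plane can contain
an uncountable square without containing a perfect one. The explicit example
below and the construction of its clique come from \cite[Theorem 2.1]{KV}. We
include the argument for completeness.

\begin{proposition}[$\ZFC$] \label{proposition:graph}
  Some $F_\sigma$ graph on $\C$ has an uncountable clique, while every Cantor
  set $Q \subseteq \C$ has independent subsets of all finite sizes.
\end{proposition}

\begin{proof}
  Fix a homeomorphism $x \mapsto (g_k(x))_{k \in \N}$ from $\C$ onto
  $(\C)^\N$. Join distinct points $x$ and $y$ if $x = g_k(y)$ or $y = g_k(x)$
  for some $k$. The resulting graph is $F_\sigma$, being the intersection of
  an open set with a countable union of closed sets.

  If $Y$ is a countable clique, then continuum many points $x$ satisfy
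  $Y \subseteq \{g_k(x) \mid k \ge 1\}$, since this places no constraint on
  $g_0(x)$. Any such $x \notin Y$ can be added to the clique. So a maximal
  clique, which exists by Zorn's lemma, is uncountable.

  Given $N \ge 2$, consider the countably many closed subsets of $Q^N$ defined
  by an equation $z_a = z_b$ or $z_a = g_k(z_b)$, where $a \ne b$. Each has
  empty interior, because $z_a$ can be moved slightly within $Q$ while $z_b$
  stays fixed. By the Baire category theorem, some $z \in Q^N$ lies in none of
  them. Its coordinates form an independent set of size $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
  Apply Theorem \ref{theorem:coding} to the graph of Proposition
  \ref{proposition:graph}. Let $K = \pi(\C)$, and let $Y$ be the image under
  $\pi$ of an uncountable clique. By (1), the Cantor set $K$ is
  distributionally $n$-scrambled, and its uncountable subset $Y$ is
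  distributionally finitely scrambled.

  Now let $P \subseteq \C$ be any Cantor set. By (3), it is covered by the
  closed sets $T^t(K)$ together with countably many singletons. By the Baire
  category theorem, some $T^t(K)$ contains a nonempty relatively clopen subset
  of $P$. Pulling this subset back, we obtain a Cantor set $Q$ with
  $T^t(\pi(Q)) \subseteq P$. Choose an independent set $F \subseteq Q$ of size
  $n+1$. By (2), the set $\pi(F)$ is not separated, and separation is
  unaffected by a shift of time. So $T^t(\pi(F))$ is an $(n+1)$-element subset
  of $P$ that is not scrambled.
\end{proof}

\end{document}
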